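\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Ht{\widehat H}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title{Lie algebra cohomology at small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} \noindent
We bound the cohomology of a restricted Lie algebra from below using the Jordan blocks of a single derivation.

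In every fixed characteristic $p>0$ this shows that the cohomology of $\gl_n$, and that of the strictly upper triangular matrices, has dimension $2^{\Theta(n^2)}$. In characteristic zero the dimensions are $2^n$ and $n!$.
\end{abstract}
\maketitle

\section*{Introduction}
For a finite dimensional Lie algebra $\g$ over a field $k$, let
$$
b(\g)\ :=\ \sum_i\dim H^i(\g,k)\ \le\ 2^{\dim\g}
$$
be the total dimension of the cohomology of its Chevalley-Eilenberg complex $\Lambda^\bullet\g^*$. The two basic examples are $\gl_n$ and its subalgebra $\n_n$ of strictly upper triangular matrices. In characteristic zero almost all of their complexes cancel: by Chevalley-Eilenberg \cite{CE} and Kostant \cite{Ko},
\begin{equation}\label{zero}
b(\gl_n)\ =\ 2^n\qquad\text{and}\qquad b(\n_n)\ =\ n!\,.
\end{equation}

These formulae persist in characteristic $p$ when $p$ is large compared to $n$. For $\gl_n$ this follows from work of Friedlander-Parshall \cite{FP1}; see \cite{EH} for a recent approach. For $\n_n$ Dwyer \cite{Dw} showed that $p\ge n-1$ is enough.

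When $p<n-1$ the cohomology of $\n_n$ acquires extra classes. This is due to Kunkel, as reported in \cite{Dw}, and was extended to other root systems in \cite{UGA}. Lampret-Vavpeti\v c \cite{LV} found torsion of every prime power order $\le n-2$ in the integral homology of $\n_n$, and computed this homology for $n\le8$. There is a lot of torsion: when $n=6$ the 2-primary part needs 732 generators, while the free part has rank 720.

This leaves the problem of how large the cohomology is when $p$ is fixed and $n\to\infty$. Does most of the cancellation in \eqref{zero} survive, or is the growth exponential in $n^2$, like that of the complex? We know of no published lower bound, for either family, which grows faster than $2^{O(n\log n)}$. We show that the growth is exponential in $n^2$ for every prime. The reason has little to do with matrices, so we work with
\begin{itemize}
\item a finite dimensional restricted Lie algebra $\g$ over a field $k$ of characteristic $p>0$, with $p$-map $y\mapsto y^{[p]}$,
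\item a restricted\footnote{This means that $\delta(y^{[p]})=(\ad y)^{p-1}(\delta y)$ for all $y\in\g$. Inner derivations are restricted, so we may take $\delta=\ad x$ for any $x\in\g$ with $x^{[p]}=0$.} derivation $\delta$ of $\g$ satisfying $\delta^p=0$,
\item the number $\rho:=\rk\big(\delta^{p-1}\colon\g\to\g\big)$ of its Jordan blocks of size $p$.
\end{itemize}

\begin{thm*} The cohomology of $\g$ has total dimension
\begin{equation}\label{main}
b(\g)\ \ge\ 2^{\,\rho}.
\end{equation}
In particular, for all $n$ and $p$,
\begin{equation}\label{matrices}
b(\gl_n)\ \ge\ 2^{\,n^2/p\,-\,p}\qquad\text{and}\qquad b(\n_n)\ \ge\ 2^{\,n(n-p)/(2p)}.
\end{equation}
Moreover, fix $p>7$ and an algebraically closed $k$. Then the simple restricted Lie algebras $\g$ over $k$ satisfy
\begin{equation}\label{simple}
\log_2b(\g)\ \ge\ \Big(\frac1p-o(1)\Big)\dim\g\qquad\text{as }\dim\g\to\infty.
\end{equation}
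\end{thm*}
\smallskip

Over $\Z$ this says that almost all of the homology is torsion. Let $t_p$ be the minimal number of generators of the $p$-primary torsion in the homology of the Lie ring $\n_n(\Z)$. The universal coefficient theorem gives $b(\n_n(\F_p))=n!+2t_p$, so
$$
2^{\,n(n-p)/(2p)}-n!\ \le\ 2t_p\ \le\ 2^{\,n(n-1)/2}.
$$
Thus $t_p=2^{\Theta(n^2)}$ for each fixed $p$. The same argument applies to $\gl_n(\Z)$.

The base 2 in \eqref{main} cannot be increased. We have $\rho=1$ and $b(\g)=2$ when $p=3$ and $\g=\mathfrak{sl}_2$, and also when $p=2$ and $\g$ is the nonabelian 2-dimensional algebra; in both cases $\delta$ is the bracket with a root vector. Direct sums of these give equality for every $\rho$. But we do not determine the best constants in front of $n^2$ in \eqref{matrices}. Nor do we decide whether $b(\g)\ge2^{\dim\g/p}$ for \emph{every} restricted Lie algebra; \eqref{main} gives this when all Jordan blocks of some $\delta$ have size $p$.

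There is a geometric reason to expect \eqref{main}, though the proof does not use it. When $\delta=\ad x$, the number $\rho$ is the codimension of the Zariski tangent space at $x$ to the restricted nullcone $\{y^{[p]}=0\}\subset\g$. This cone is the support of restricted cohomology \cite{FP2, Ja}, which is computed by a free differential module of rank $b(\g)$ over a polynomial ring. So \eqref{main} has the shape ``rank $\ge2^{\text{codimension}}$" of Walker's theorem on resolutions of modules \cite{Wa}. In characteristic 2 VandeBogert \cite{VB} has proved such a bound for differential modules with a finite projective flag, by comparing a Tate construction with the Frobenius. In odd characteristic the corresponding bound is false, even for complexes \cite{IW}, so something special to Lie algebras is needed.

What we use is the $p$-centre of the enveloping algebra $U\g$. We apply Smith theory, in the form given to it by Swan \cite{Sw}, with the derivation $\delta$ in place of a group of order $p$. Tate homology ignores Jordan blocks of size $p$. If these make up all of $\g$, then ignoring them in $U\g$ leaves a \emph{commutative} polynomial ring on $\rho$ generators, whose homology has dimension $2^\rho$. The general case is reduced to this one by embedding $\g$ in a matrix algebra.

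\subsection*{Plan of paper} Section \ref{Jordan} deduces \eqref{matrices} and \eqref{simple} from \eqref{main}. Section \ref{powers} describes how $\delta$ acts on a symmetric algebra. We use this to prove \eqref{main}, first in Section \ref{idea} when all Jordan blocks of $\delta$ have size $p$, then in Section \ref{last} for any $\delta$.

Throughout, $H^*(\g,k)$ denotes ordinary Lie algebra cohomology rather than restricted cohomology. It is dual to $\Tor^{U\g}_*(k,k)$. Tensor products are over $k$. Our reference for restricted Lie algebras is \cite{SF}.

\section{Jordan blocks}\label{Jordan}
By a \emph{module} we mean a finite dimensional module $M$ over $R:=k[\delta]/(\delta^p)$. We let $\delta$ act on tensor products, duals and symmetric powers by the Leibniz rule. These are again modules because the $p$th power of a derivation is a derivation.

Any module is a sum of Jordan blocks of size $\le p$. We write
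$$
\rho(M)\ :=\ \rk\big(\delta^{p-1}\colon M\to M\big)
$$
for the number which have size $p$. Thus $M$ is \emph{free} over $R$ if and only if $\rho(M)=\dim M/p$. We will use three elementary facts.
\begin{enumerate}
\item[(a)] Free modules are both projective and injective, and their direct summands are free. So if two terms of a short exact sequence are free then so is the third.
\item[(b)] If $M$ is free then so is $M\otimes M'$ for any module $M'$. This follows from (a) by filtering $M'$ with 1-dimensional subquotients.
\item[(c)] Passing to a submodule or quotient of dimension $\dim M-c$ lowers $\rho(M)$ by at most $c$.
\end{enumerate}
In the rest of this section we assume \eqref{main} and estimate $\rho$ in examples.

\subsection*{Matrices} Write $n=ap+c$ with $0\le c<p$, and split $k^n$ into consecutive coordinate subspaces
$$
k^n\ =\ V_1\oplus\dots\oplus V_a\oplus V_{a+1}
$$
of dimensions $p,\dots,p,c$. Let $x\in\n_n$ act by a single Jordan block on each of $V_1,\dots,V_a$, and by zero on $V_{a+1}$. Then $x^p=0$ and we take $\delta=\ad x$.

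By (b) the summand $\Hom(V_j,V_i)$ of $\gl_n$ is free unless $i=j=a+1$. So
\begin{equation}\label{rhogl}
\rho(\gl_n)\ =\ \frac{n^2-c^2}p\ >\ \frac{n^2}p-p.
\end{equation}
The summands with $i<j$ form a free submodule of $\n_n$ of dimension
$$
\tfrac12\big(n^2-ap^2-c^2\big)\ \ge\ \tfrac12\,n(n-p).
$$
Therefore $\rho(\n_n)\ge n(n-p)/(2p)$, and \eqref{matrices} follows from \eqref{main}.

\subsection*{Simple algebras} Now let $k$ be algebraically closed with $p>7$. Block-Wilson \cite{BW} proved that a simple restricted Lie algebra over $k$ is either classical or one of the restricted algebras of Cartan type $W_m,\,S_m,\,H_m,\,K_m$. To prove \eqref{simple} we may discard the five exceptional classical algebras. In each remaining family we need an $x$ with $x^{[p]}=0$ and $\rho=(1-o(1))\dim\g/p$.\smallskip

$\bullet$ In type $A$ the algebra is $\mathfrak{sl}_n$ modulo its centre. Using the same $x$ as above, \eqref{rhogl} and (c) give $\rho\ge n^2/p-p-2$.\smallskip

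$\bullet$ In types $B,\,C,\,D$ the algebra is $\Lambda^2V$ or $\Sym^2V$, where $V$ is the defining representation. Split $V$ orthogonally as $V'\oplus V''$, where $V'=L\oplus L^*$ with $L,L^*$ isotropic, $\dim L$ is divisible by $p$, and $\dim V''<2p$. Choose $x\in\gl(L)\subset\g$ making $L$ free.

Since $p$ is odd, $\Lambda^2V'$ and $\Sym^2V'$ are summands of $V'\otimes V'$. So they are free, as is $V'\otimes V''$. What remains of $\g$ has dimension at most $\dim\Sym^2V''<2p^2$, so $\rho\ge\dim\g/p-2p$.\smallskip

$\bullet$ The algebras of Cartan type are built from the ring
$$
O_m\ :=\ k[t_1,\dots,t_m]\big/(t_1^p,\dots,t_m^p),
$$
which is a free module for each $\partial_i=\partial/\partial t_i$. We use their descriptions in \cite[Chapter 4]{SF}. Taking $x=\partial_1$ makes $W_m=\Der O_m\cong O_m^{\oplus m}$ free, so $\rho=\dim W_m/p$.

With the same $x$, sending a function to its Hamiltonian vector field identifies the module $H_m$ with a subquotient of $O_m$ of dimension $p^m-2$. With $x=\partial_m$, sending a function to its contact vector field identifies $K_m$ with a submodule of $O_m$ of codimension $\le1$. In both cases (c) gives $\rho\ge p^{m-1}-2$.

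Finally $S_m$ is the span of the vector fields
$$
D_{ij}(f)\ :=\ \partial_j(f)\,\partial_i-\partial_i(f)\,\partial_j,\qquad f\in O_m.
$$
This span has dimension $(m-1)(p^m-1)$ for all $m\ge2$, and is simple for $m\ge3$. For $x=\partial_1$ we have $\delta D_{ij}(f)=D_{ij}(\partial_1f)$, so $\im\delta^{p-1}$ is spanned by the $D_{ij}(f)$ with $f$ independent of $t_1$. Those with $i,j\ge2$ span a copy of $S_{m-1}$. The fields $D_{1j}(f)=\partial_j(f)\,\partial_1$ span a further $p^{m-1}-1$ dimensions. Hence $\rho=(m-1)(p^{m-1}-1)$, which completes the deduction of \eqref{simple}.

\section{Symmetric powers}\label{powers}
Let $M$ be a free module with $R$-basis $y_1,\dots,y_r$. The $p$th powers $y_i^p\in\Sym M$ are killed by $\delta$. In this section we show that they account for everything which is not free: there is a graded $\delta$-invariant splitting
\begin{equation}\label{split}
\Sym M\ =\ k[y_1^p,\dots,y_r^p]\ \oplus\ Q
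\end{equation}
in which every graded piece of $Q$ is free. This is essentially the simplest case of Troesch's resolutions \cite{Tr}, and the analogue for a cyclic group is due to Almkvist-Fossum \cite{AF}. We include a short proof.

The symmetric algebra of a direct sum is a tensor product, so by (b) we may assume that $r=1$. Write $y=y_1$.\medskip

First we show that $\Sym^jM$ is free when $p\nmid j$. Identify $(M,\delta)$ with $\big(k[t]/(t^p),\,d/dt\big)$ and let $\tau\colon M\to M$ be multiplication by $t$, so that $[\delta,\tau]=1$. Extend $\tau$ to a derivation of $\Sym M$. Then $[\delta,\tau]=j$ on $\Sym^jM$. If $v\in\Sym^jM$ satisfies $\delta v=0$ it follows that $\delta\tau^iv=ij\,\tau^{i-1}v$, and so
$$
\delta^{p-1}\tau^{p-1}v\ =\ (p-1)!\,j^{p-1}v\ =\ -v.
$$
Thus $\ker\delta\subseteq\im\delta^{p-1}$, which means that every Jordan block has size $p$.\medskip

To reach the other degrees we use the quotients $M_i:=M/\delta^{p-i}M$ for $0\le i\le p-1$. For $i\le p-2$ the kernel of $M_i\to M_{i+1}$ is spanned by a vector killed by $\delta$. Multiplying by this vector gives exact sequences of modules
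\begin{equation}\label{ses}
0\longrightarrow\Sym^{j-1}M_i\longrightarrow\Sym^jM_i\longrightarrow\Sym^jM_{i+1}\longrightarrow0.
\end{equation}
Let $\bar\jmath\in\{0,\dots,p-1\}$ be the residue of $j$ modulo $p$. We claim that
\begin{equation}\label{residue}
\Sym^jM_i\ \text{ is free whenever }\ \bar\jmath>i.
\end{equation}
We have just proved this for $i=0$. Suppose it holds for $i$, and that $\bar\jmath>i+1$. Then the first two terms of \eqref{ses} are free, so by (a) the third is too. This proves \eqref{residue} by induction.

Now let $j>0$ be divisible by $p$. Then $j-1$ has residue $p-1$, so the first term of \eqref{ses} is free for all $i\le p-2$. Composing the surjections in \eqref{ses}, we find that
$$
\Sym^jM\longrightarrow\Sym^jM_{p-1}\ =\ k\cdot y^j
$$
has free kernel. It is split by the element $y^j\in\Sym^jM$, which is killed by $\delta$. This gives \eqref{split}.

\section{Idea of the proof}\label{idea}
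Here we prove \eqref{main} under the assumption that \emph{$\g$ is a free module}. The main step is to lift the polynomial ring in \eqref{split} from $\Sym\g$ to the centre of $U\g$. We then compare the bar complexes of this ring and of $U\g$, using a homology theory which does not see $Q$.

\subsection*{Tate homology} Let $(C,\partial)$ be a bounded complex of modules. Since $\partial$ commutes with $\delta$, the operator
$$
D\ :=\ \begin{pmatrix}\partial&\delta^{p-1}\\ \delta&-\partial\end{pmatrix}\quad\text{on}\quad C\oplus C
$$
has square zero. Set $\Ht(C):=\ker D/\im D$. A short exact sequence of complexes $0\to C'\to C\to C''\to0$ gives a periodic long exact sequence
\begin{equation}\label{les}
\cdots\longrightarrow\Ht(C')\longrightarrow\Ht(C)\longrightarrow\Ht(C'')\longrightarrow\Ht(C')\longrightarrow\cdots.
\end{equation}
If $C$ is a single module $M$ then
$$
\Ht(M)\ =\ \frac{\ker\delta}{\im\delta^{p-1}}\ \oplus\ \frac{\ker\delta^{p-1}}{\im\delta}\,.
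$$
This has dimension $\le2\dim M$ and vanishes when $M$ is free. Filtering a complex by its degrees, we deduce from \eqref{les} that
\begin{equation}\label{vanish}
\Ht(C)\ =\ 0\quad\text{if every term of $C$ is free.}
\end{equation}

We also have the Smith inequality
\begin{equation}\label{Smith}
\dim\Ht(C)\ \le\ 2\dim H_*(C),\quad\text{with equality if $\delta=0$ on $C$.}
\end{equation}
The case $\delta=0$ is clear. In general, the cycles and boundaries give $C$ a finite filtration by subcomplexes whose subquotients are the modules $H_i(C)$ and the 2-term complexes
$$
C_{i+1}/\ker\partial\ \xrightarrow{\ \sim\ }\ \partial C_{i+1}.
$$
Each of the latter has an $R$-linear contracting homotopy $s$. Then $\operatorname{diag}(s,-s)$ is a contracting homotopy for $D$, so its $\Ht$ vanishes. Now \eqref{Smith} follows from \eqref{les}.

\subsection*{Bar complexes} Let $A=k\oplus A_+$ be an augmented algebra. Its bar complex
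$$
B(A)\ :=\ \bigoplus_{s\ge0}A_+^{\otimes s},\qquad
\partial[a_1|\dots|a_s]\ =\ \sum_{i=1}^{s-1}(-1)^i[a_1|\dots|a_ia_{i+1}|\dots|a_s],
$$
has homology $\Tor_*^A(k,k)$. All of our algebras will also carry
\begin{itemize}
\item an exhaustive multiplicative filtration $k=F_0\subseteq F_1\subseteq\cdots$ by finite dimensional subspaces, and
\item a derivation $\delta$ with $\delta^p=0$ which preserves $A_+$ and each $F_j$.
\end{itemize}
Morphisms are required to respect the augmentation, filtration and derivation.

Let $B_N(A)\subseteq B(A)$ be spanned by those $[a_1|\dots|a_s]$ with $a_i\in F_{j_i}\cap A_+$ and $\sum j_i\le N$. Since $F_0\cap A_+=0$, only $s\le N$ occurs. So $B_N(A)$ is a \emph{bounded} complex of modules, functorial in $A$. Its successive quotients are the graded pieces of the bar complex of $\gr A$,
\begin{equation}\label{gr}
B_N(A)\big/B_{N-1}(A)\ =\ B(\gr A)_{\text{weight }N}.
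\end{equation}

Suppose that $\gr A$ is a polynomial ring on finitely many homogeneous generators whose weights add up to $w$. The Koszul resolution shows that $\Tor_*^{\gr A}(k,k)$ is the exterior algebra on these generators, so it lies in weights $\le w$. Hence \eqref{gr} is acyclic for $N>w$. Since $B(A)$ is the union of the $B_N(A)$, we get
\begin{equation}\label{stable}
H_*\big(B_N(A)\big)\ =\ \Tor_*^A(k,k)\quad\text{for all }N\ge w.
\end{equation}

\subsection*{The $p$-centre} For the moment let $(\g,\delta)$ be any pair as in the Introduction. Give $U\g$ its Poincar\'e-Birkhoff-Witt filtration, so that $\gr U\g=\Sym\g$. Extend $\delta$ to a derivation of $U\g$. Then $\delta^p$ is a derivation which vanishes on $\g$, so it is zero.

For $y\in\g$ the element
$$
\xi(y)\ :=\ y^p-y^{[p]}\ \in\ F_p\cap(U\g)_+
$$
is central, because $(\ad y)^p=\ad y^{[p]}$. It is also killed by $\delta$, because $\delta$ is restricted:
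$$
\delta(y^p)\ =\ \sum_{i=0}^{p-1}y^i(\delta y)\,y^{p-1-i}\ =\ (\ad y)^{p-1}(\delta y)\ =\ \delta\big(y^{[p]}\big).
$$
Pick generators $y_1,\dots,y_\rho$ of the blocks of size $p$ in a Jordan decomposition of $\g$, and set
\begin{equation}\label{Z}
Z\ :=\ k\big[\xi(y_1),\dots,\xi(y_\rho)\big]\ \subseteq\ U\g.
\end{equation}
The symbols $y_i^p\in\Sym\g$ of these generators are algebraically independent. So $Z$ is a polynomial ring, its induced filtration is by $p$ times the polynomial degree, and
\begin{equation}\label{grZ}
\gr Z\ =\ k[y_1^p,\dots,y_\rho^p]\ \subseteq\ \Sym\g.
\end{equation}

Fix $N\ge\dim\g$. Since $\dim\g\ge p\rho$ we can apply \eqref{stable} to both $Z$ and $U\g$. The derivation $\delta$ vanishes on $Z$, and $\Tor^Z_*(k,k)$ has dimension $2^\rho$. Therefore \eqref{Smith} gives
\begin{equation}\label{two}
\dim\Ht\big(B_N(Z)\big)\ =\ 2\cdot2^\rho\qquad\text{and}\qquad
\dim\Ht\big(B_N(U\g)\big)\ \le\ 2\,b(\g).
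\end{equation}

Now assume that $\g$ is free, so that $y_1,\dots,y_\rho$ can be any $R$-basis. We claim that for every $N\ge0$ the inclusion \eqref{Z} induces an isomorphism
\begin{equation}\label{iso}
\Ht\big(B_N(Z)\big)\ \xrightarrow{\ \sim\ }\ \Ht\big(B_N(U\g)\big).
\end{equation}
By \eqref{split} and \eqref{grZ} we have $(\gr U\g)_+=(\gr Z)_+\oplus Q$. So $B(\gr Z)\to B(\gr U\g)$ is injective, and each term of its cokernel is a sum of tensor products having at least one factor $Q$. In each weight this cokernel is a bounded complex, and by (b) its terms are free. By \eqref{vanish} and \eqref{les}, the map between the quotients \eqref{gr} for $Z$ and $U\g$ is therefore an isomorphism on $\Ht$. Induction on $N$ and the five lemma now give \eqref{iso}.

Combining \eqref{iso} with \eqref{two} proves that $b(\g)\ge2^\rho$ when $\g$ is free.

\begin{rmk}
The truncation is needed because \eqref{vanish} and \eqref{Smith} are statements about bounded complexes. The trivial module $k$ has an unbounded free resolution, yet $\Ht(k)\ne0$. Notice too that \eqref{iso} has no counterpart in ordinary homology. For instance when $\g$ is abelian with zero $p$-map, $\Tor_*^Z(k,k)\to\Tor_*^{U\g}(k,k)$ vanishes in all positive degrees.
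\end{rmk}

\section{Proof of main result}\label{last}
When $\delta$ has smaller Jordan blocks the map \eqref{iso} need not be onto. But \eqref{two} still holds, so it is enough to show that this map is \emph{injective}. We do so by mapping onwards to a Lie algebra which is free.

\subsection*{Making $\delta$ inner} Form the semidirect product
$$
\widetilde\g\ :=\ k\,x\ltimes\g,\qquad[x,y]\ :=\ \delta y\quad\text{for }y\in\g.
$$
Then $(\ad x)^p=0$. For $y\in\g$ the identity $(\ad y)^p=\ad y^{[p]}$ holds on $\g$, and it holds on $x$ too because $\delta$ is restricted:
$$
(\ad y)^p(x)\ =\ -(\ad y)^{p-1}(\delta y)\ =\ -\delta\big(y^{[p]}\big)\ =\ \big[y^{[p]},x\big].
$$
Jacobson's theorem \cite[Chapter 2]{SF} says that if a Lie algebra has a basis $e_i$ and elements $f_i$ with $(\ad e_i)^p=\ad f_i$, then it has a unique $p$-map with $e_i^{[p]}=f_i$. Apply this to $x$ and a basis of $\g$. It makes $\widetilde\g$ into a restricted Lie algebra which contains $\g$ as a restricted subalgebra, and in which $x^{[p]}=0$.

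\subsection*{Making $\delta$ free} Let $V$ be the restricted enveloping algebra of $\widetilde\g$, i.e. the quotient of $U\widetilde\g$ by all of the $\xi(y)$. If $e_1,\dots,e_d$ is a basis of $\g$ then, by the restricted Poincar\'e-Birkhoff-Witt theorem \cite[Chapter 2]{SF}, $V$ has the basis
\begin{equation}\label{PBW}
x^{a_0}e_1^{a_1}\cdots e_d^{a_d},\qquad0\le a_i<p.
\end{equation}
So left multiplication defines embeddings of finite dimensional restricted Lie algebras
$$
\g\ \subset\ \widetilde\g\ \subset\ \h:=\gl(V).
$$
The inner derivation $\ad x$ of $\h$ is restricted, has $p$th power zero, and extends $\delta$. We call it $\delta$ too. By \eqref{PBW}, $V$ is free over $k[x]/(x^p)$. Hence $\h=V\otimes V^*$ is a free module by (b).

\subsection*{Comparing $\g$ and $\h$} The elements $y_1,\dots,y_\rho\in\g$ used in \eqref{Z} form an $R$-basis of a free submodule of $\h$. By (a) it has a free complement, so they extend to an $R$-basis $y_1,\dots,y_m$ of $\h$. Set
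$$
Z'\ :=\ k\big[\xi(y_1),\dots,\xi(y_m)\big]\ \subseteq\ U\h.
$$
Since $\g\subset\h$ preserves $p$-maps, $U\g\to U\h$ takes $\xi(y_i)$ to $\xi(y_i)$ for $i\le\rho$. So it maps $Z$ into $Z'$. Taking $N=\dim\g$, we obtain a commutative square
\begin{equation}\label{square}
\begin{CD}
\Ht\big(B_N(Z)\big) @>>> \Ht\big(B_N(U\g)\big) \\
@VVV @VVV \\
\Ht\big(B_N(Z')\big) @>\sim>> \Ht\big(B_N(U\h)\big).
\end{CD}
\end{equation}
The lower arrow is the isomorphism \eqref{iso} for the free module $\h$.

The map $Z\to Z'$ has a left inverse, given by setting $\xi(y_{\rho+1}),\dots,\xi(y_m)$ to zero. This respects the augmentations and filtrations, and it commutes with $\delta$, which vanishes on both rings. So the left hand arrow of \eqref{square} is injective.

It follows that the upper arrow of \eqref{square} is injective too. By \eqref{two} we conclude that
$$
2\cdot2^\rho\ =\ \dim\Ht\big(B_N(Z)\big)\ \le\ \dim\Ht\big(B_N(U\g)\big)\ \le\ 2\,b(\g),
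$$
which is \eqref{main}.

\end{document}
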